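\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{df}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{On the Instability of Periodic Traveling Waves of the Euler--Poisson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study periodic traveling waves of arbitrary amplitude of the one-dimensional Euler--Poisson system. For electron (Langmuir) waves, and a class of pressure laws containing $P=\rho^\gamma$ for all $\gamma\ge1$, we prove that every such wave is spectrally unstable, with unstable spectrum at arbitrarily high frequencies. This was previously known to occur only at small amplitude, and at one finite frequency. The proof combines an orientation argument for the periodic Evans function with the continuation of the translation mode to a complex point where the density vanishes. For power laws, all of these waves are nevertheless modulationally stable. We then prove that almost every periodic ion-acoustic wave is spectrally unstable, and that in both models spectral instability implies nonlinear instability to subharmonic perturbations.
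\end{abstract}

\section{Introduction}

The subject of this paper is the Euler--Poisson system
\begin{equation}\label{EP}
\rho_t+(\rho u)_x=0,\qquad u_t+uu_x+\frac{P(\rho)_x}{\rho}+\phi_x=0,\qquad -\phi_{xx}=\rho-e^{\eps\phi},
\end{equation}
for a charged fluid with density $\rho>0$, velocity $u$ and pressure $P$. When $\eps=0$, it describes electrons moving through a fixed background of ions, and its periodic traveling waves are the nonlinear Langmuir waves \cite{Cof}. When $\eps>0$, it describes warm ions among Boltzmann electrons of temperature $1/\eps$, and its traveling waves are the ion-acoustic waves. We call these the electron model and the ion model. We write
\[
c=\sqrt{P'(\rho)},\qquad v=1/\rho,\qquad \sigma(v)=\rho^2P'(\rho),
\]
and assume throughout:
\begin{itemize}
\item[(H)] $P$ is real analytic on $(0,\infty)$, $P'>0$ and $d\sigma/dv<0$. As $\rho\to0$, we have $P'(\rho)=K\rho^{\gamma-1}(1+o(1))$ for some $K>0$ and $\gamma\ge1$. If $\gamma=3$, the error $o(1)$ is required to be $o(\rho)$.
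\end{itemize}
This covers all power laws with $\gamma\ge1$, including the isothermal law and the one-dimensional adiabatic law $\gamma=3$. It also covers Chandrasekhar's law for a degenerate electron gas.

The existence of traveling waves of \eqref{EP} is classical \cite{Cof,CDMS}; see \cite{GHHR} for a recent global study of periodic ion waves. Most rigorous work on stability concerns solitary ion waves \cite{HS,BK,BCM}. For periodic waves, the usual approximations suggest stability. For instance, long ion waves of small amplitude are modeled by the Korteweg--de Vries equation, whose cnoidal waves are spectrally stable \cite{BD}. Noble, Rodrigues and Sun \cite{NRS} discovered that the electron model behaves differently. They proved that its periodic waves of sufficiently small amplitude are spectrally unstable, provided that an index depending on the pressure law and the speed does not vanish. The instability they found is neither modulational nor co-periodic, and their proof is an expansion in the amplitude. To our knowledge, it has remained open whether the electron model has any stable periodic wave, and no instability theorem is available for periodic waves of the ion model.

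We settle the first question: \emph{every} nonconstant periodic wave of the electron model is spectrally unstable, and its unstable spectrum is unbounded (Theorem~\ref{thm:electron}). There is no restriction on the amplitude or the speed. For power laws, the spectrum near the origin is nevertheless purely imaginary at every amplitude (Theorem~\ref{thm:mod}). For the ion model we prove the same instability for almost every wave, again at any amplitude (Theorem~\ref{thm:ion}); we do not show that the exceptional set is empty. In both models, spectral instability implies nonlinear orbital instability (Theorem~\ref{thm:nonlinear}).

Our study of the spectrum near the origin follows Johnson's analysis of the generalized BBM equation \cite{Joh}; see also \cite{BrJ}. There, the integrability of the profile equation provides the solutions of the linearized problem at the origin of the spectral plane. Instability is then detected by comparing the periodic Evans function near the origin with its behavior far out on the real axis. For electron waves with a power law, both of the resulting indices turn out to have the stable sign. In our instability proof, a similar comparison is made along horizontal lines issuing from the imaginary axis, and it gives instability whenever an associated Hill equation has a gap at positive energy. The explicit solution at the origin is used to show that infinitely many gaps are open. Otherwise that solution would be meromorphic, whereas the quadrature shows that it has a branch point. Finally, the ion model is reached by analytic continuation in $\eps$.

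Several steps adapt known ideas. For the semilinear Klein--Gordon equation, the reduction to Hill's equation is due to Scott \cite{Sco}. The link between gaps and instability, including an intermediate value argument for the multipliers, is due to Jones, Marangell, Miller and Plaza \cite{JMMP} and to Marangell and Miller \cite{MM}. Our singularity argument is in the spirit of the Painlev\'e test and rests on classical finite-gap theory. The role of the signature in eigenvalue collisions is as in \cite{MS}, and the passage from one open gap to generic open gaps follows Simon \cite{Sim}. The nonlinear argument is Grenier's \cite{Gre}.

The paper is organized as follows. Sections 2 and 3 introduce the waves and their Evans function. Section 4 contains the spectral instability of electron waves and the nonlinear theory. Section 5 treats the spectrum near the origin, and Section 6 treats the ion model. Section 7 lists some remaining questions, and a semigroup estimate is proved in the appendix.

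\section{Properties of the Periodic Traveling Waves}

By Galilean invariance we may work in the frame of the wave, and after a reflection we may assume that the fluid moves to the right. A traveling wave is then a steady solution $(\rho,U,\phi)$ with $\rho U=j\ge0$ and
\begin{equation}\label{profile}
\phi'=A\rho',\qquad (A\rho')'=n_e-\rho,\qquad
A:=\frac{U^2-c^2}{\rho}=\frac{j^2-\sigma(v)}{\rho^3},
\end{equation}
where $n_e:=e^{\eps\phi}$. We study the closed orbits around a center, and choose units in which the center is $\rho=1$, $\phi=0$. For $\eps>0$ this replaces $P(\rho)$ by $P(\rho_c\rho)/\rho_c$, where $\rho_c$ is the density at the center, and so it preserves (H). Then $\phi=\int_1^\rho A$ and $n_e$ are functions of $\rho$, and \eqref{profile} reduces to the quadrature
\begin{equation}\label{quad}
\tfrac12(A\rho')^2+V=E,\qquad V:=\int_1^\rho\big(s-n_e(s)\big)A(s)\,ds .
\end{equation}
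For $\eps=0$, the potential can be written in terms of $v$ as
\begin{equation}\label{Vv}
V=\int_1^v(s-1)\big(j^2-\sigma(s)\big)\,ds .
\end{equation}

The point $\rho=1$ is a nondegenerate center when $A(1)>0$ and $\eps A(1)<1$. Consider the largest interval around $1$ on which $A>0$, and $(\rho-1)(\rho-n_e)>0$ for $\rho\neq1$. Let $E_*$ be the smaller of the limits of $V$ at its ends. Each $E\in(0,E_*)$ gives a periodic wave with simple turning points and with $U>c$. We denote its period by $T$ and place a minimum of $\rho$ at $x=0$.

It is convenient to put $\eps=b^2$ with $b\in\R$. The admissible parameters $p=(b,j,E)$ form an open set $\PP\subset\R^3$, on which $T$ and the profile are real analytic. Both $\PP$ and $\PP^+:=\PP\cap\{b>0\}$ are connected, since they are fibered by the intervals $(0,E_*)$ over connected sets of pairs $(b,j)$. In the electron model, no wave has been left out.

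\begin{lem}\label{lem:all}
If $\eps=0$, then every nonconstant smooth periodic traveling wave with $\rho>0$ belongs to the above family.
\end{lem}

\begin{proof}
By \eqref{profile}, $\rho$ has mean one. At its maximum, therefore, $A\rho''=1-\rho<0$, and so $A>0$ there. Since $\rho^3A$ is a decreasing function of $\rho$, we have $A>0$ on the whole orbit. Thus the wave is a closed orbit of \eqref{quad} in the interval described above.
\end{proof}

The two sound waves, with speeds $U\pm c>0$, cross one period in the times
\begin{equation}\label{times}
\tau_\pm=\int_0^T\frac{dx}{U\pm c}=\tau\mp S,\qquad
\tau:=\int_0^T\frac{U\,dx}{\rho A},\qquad S:=\int_0^T\frac{c\,dx}{\rho A}.
\end{equation}
In particular, $0<S<\tau$.

\section{The Periodic Evans Function}

A perturbation $e^{\lambda t}(r,w,\psi)$ of $(\rho,U,\phi)$ solves the linearized equations when
\begin{equation}\label{lin}
\lambda r+J_1'=0,\qquad \lambda w+J_2'+\psi'=0,\qquad -\psi''+\eps n_e\psi=r,
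\end{equation}
where $J_1=Ur+\rho w$ and $J_2=(c^2/\rho)r+Uw$. The map $(r,w)\mapsto(J_1,J_2)$ is invertible because $U>c$. Put $Z=\rho/c$, $\beta=Z'/(2Z)$ and $s_\pm=1/(U\pm c)$. For $\lambda\ne0$, define
\[
q_\pm=Z^{-1/2}J_1\pm Z^{1/2}J_2,\qquad m=\frac{J_1}{\lambda}=\frac{Z^{1/2}(q_++q_-)}{2\lambda},\qquad f=m-\psi',\qquad g=-b\psi .
\]
Then $r=-m'$ and $Z^{-1/2}r\pm Z^{1/2}w=s_\pm q_\pm$, so that \eqref{lin} becomes
\begin{equation}\label{sys}
\begin{aligned}
q_\pm'&=-\lambda s_\pm q_\pm-\beta q_\mp\mp Z^{1/2}(m-f),\\
f'&=b\,n_e\,g,\qquad g'=b\,(f-m).
\end{aligned}
\end{equation}
For $b\neq0$, the systems \eqref{lin} and \eqref{sys} are equivalent. For $b=0$, the function $f$ is constant, and we take $f=0$. This is the linearized Amp\`ere law, and it holds automatically for Floquet solutions whose multiplier is not $1$. Following Gardner \cite{Gar}, we make the following definition.

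\begin{df}
Let $\M(\lambda)$ be the monodromy matrix of \eqref{sys} over $[0,T]$, in the variables $(q_+,q_-,f,g)$. When $b=0$, let $\M_0(\lambda)$ be its restriction to the invariant plane $f=g=0$. The periodic Evans function is
\[
D(\lambda,\zeta)=\det(\M(\lambda)-\zeta)\quad(b\ne0),\qquad D(\lambda,\zeta)=\det(\M_0(\lambda)-\zeta)\quad(b=0).
\]
We say that $\lambda$ is in the spectrum if $D(\lambda,e^{i\kappa})=0$ for some $\kappa\in\R$. The wave is spectrally unstable if the spectrum meets the half-plane $\re\lambda>0$.
\end{df}

Let $\M_P$ be the monodromy matrix of the uncoupled system $f'=bn_eg$, $g'=bf$. For $b>0$ it has positive entries and determinant one, and $b\mapsto-b$ corresponds to $g\mapsto-g$. Its eigenvalues are therefore $e^{\pm\vartheta}$, where $\vartheta>0$ for $b\ne0$ and $\vartheta=0$ for $b=0$. At high frequency, this system decouples from the sound waves.

\begin{lem}\label{lem:high}
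Let $\mathbf{D}(\lambda)=\diag(e^{-\lambda\tau_+},e^{-\lambda\tau_-})$. As $|\lambda|\to\infty$ with $|\re\lambda|\le1$,
\[
\M(\lambda)=\diag\big(\mathbf{D}(\lambda),\M_P\big)+O(|\lambda|^{-1}),
\]
uniformly on compact subsets of $\PP$.
\end{lem}

\begin{proof}
System \eqref{sys} has the form $Y'=(-\lambda\Sigma+N_0+N_1+O(|\lambda|^{-1}))Y$. Here $\Sigma=\diag(s_+,s_-,0,0)$, the matrix $N_0$ is the uncoupled $(f,g)$ block, and $N_1$ has nonzero entries only in the positions $(1,2)$, $(2,1)$, $(1,3)$ and $(2,3)$. The numbers $s_+,s_-,0$ are distinct, so there is a smooth periodic matrix $X$ with $\Sigma X-X\Sigma=N_1$. The substitution $Y=(I+\lambda^{-1}X)\tilde Y$ gives
\[
\tilde Y'=\big(-\lambda\Sigma+N_0+O(|\lambda|^{-1})\big)\tilde Y.
\]
The fundamental matrix of $-\lambda\Sigma+N_0$ and its inverse are bounded for $|\re\lambda|\le1$. Duhamel's formula completes the proof.
\end{proof}

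\begin{rem}\label{rem:open}
Taking $\re\lambda=1$ in Lemma~\ref{lem:high} shows that $D(\cdot,e^{i\kappa})$ does not vanish identically. By Hurwitz's theorem, a zero in $\re\lambda>0$ persists under small changes of $\kappa$. If $p\in\PP^+$, it also persists under small changes of $p$.
\end{rem}

For the electron model, the Evans function can be expressed through the discriminant $\Delta(\nu)$, that is, the trace of the monodromy matrix, of the Hill equation
\begin{equation}\label{hill}
(A\chi')'+(1+\nu B)\chi=0,\qquad B:=\frac{c^2}{\rho^2A}>0 .
\end{equation}

\begin{prop}\label{prop:hill}
If $\eps=0$, then $e^{\lambda\tau}\M_0(\lambda)$ is similar to the monodromy matrix of \eqref{hill} at $\nu=-\lambda^2$. Hence $D$ extends to $\lambda=0$, and
\begin{equation}\label{evans}
D(\lambda,e^{i\kappa})=e^{i\kappa-\lambda\tau}\big(2\cosh(\lambda\tau+i\kappa)-\Delta(-\lambda^2)\big).
\end{equation}
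\end{prop}

\begin{proof}
We have $r=-m'$, $w=(\lambda m+Um')/\rho$, $\psi'=m$ and $J_2=Am'+\lambda Um/\rho$. Put $m=G\chi$, where $G=\exp\big(-\lambda\int_0^xU/(\rho A)\big)$. Then $J_2=GA\chi'$, and the second equation of \eqref{lin} becomes
\[
(A\chi')'+\Big(1+\frac{\lambda^2}{\rho}-\frac{\lambda^2U^2}{\rho^2A}\Big)\chi=0 .
\]
This is \eqref{hill} with $\nu=-\lambda^2$. Finally, $G(T)=e^{-\lambda\tau}$, and the monodromy matrix of \eqref{hill} has determinant one.
\end{proof}

The Liouville transformation
\begin{equation}\label{liouville}
z=\int_0^x\frac{c\,dx}{\rho A},\qquad \Psi=Z^{-1/2}\chi
\end{equation}
puts \eqref{hill} in the standard form
\begin{equation}\label{schr}
-\Psi_{zz}+Q(z)\Psi=\nu\Psi,\qquad Q=Z^{1/2}(Z^{-1/2})_{zz}-Z^2A .
\end{equation}
The potential $Q$ is real analytic and $S$-periodic, and the discriminant is unchanged. In particular \cite{MW},
\begin{equation}\label{growth}
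|\Delta(-\lambda^2)|\le Ce^{S|\re\lambda|}\qquad(\lambda\in\C).
\end{equation}
By a \emph{gap} we mean a component of the set $\{\nu\in\R:|\Delta(\nu)|>2\}$. Only finitely many gaps meet any half-line $(-\infty,\nu_0]$.

\section{High-Frequency Instabilities: Spectral and Nonlinear Results}

We first prove that all electron waves are spectrally unstable. We then show, for both models, that spectral instability has nonlinear consequences.

\subsection{Spectral Instability of Electron Waves}

Throughout this subsection $\eps=0$. We begin with the orientation argument.

\begin{lem}\label{lem:orient}
If $\omega\in\R$ and $\omega^2$ lies in a gap, then the spectrum contains a point with $\re\lambda>0$ and $\im\lambda=\omega$. Conversely, if no gap meets $[0,\infty)$, then the wave is not spectrally unstable.
\end{lem}

\begin{proof}
Let $R(\lambda)$ be the product of $|e^{-\lambda\tau}|$ and the largest modulus of a root of $\xi^2-\Delta(-\lambda^2)\xi+1$. By Proposition~\ref{prop:hill}, this is the spectral radius of $\M_0(\lambda)$. It is continuous, and \eqref{growth} gives
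\[
R(\lambda)\le Ce^{-(\tau-S)\re\lambda}\qquad(\re\lambda\ge0).
\]
If $\omega^2$ lies in a gap, then $R(i\omega)>1$. Since $\tau>S$, there is an $\alpha>0$ with $R(\alpha+i\omega)=1$. At this point $\M_0$ has an eigenvalue on the unit circle.

If no gap meets $[0,\infty)$, then $R=1$ on the imaginary axis. The function $\log R$ is subharmonic, bounded above and nonconstant in $\re\lambda>0$. By the Phragm\'en--Lindel\"of and strong maximum principles, $R<1$ there.
\end{proof}

It remains to find gaps. We use the following classical result. A finite-gap potential solves a stationary equation of the KdV hierarchy, and both the potential and its Floquet solutions are expressed through theta functions \cite{IM,DMN}. For the statement about arbitrary solutions, see \cite{Wei}.

\begin{prop}[\cite{IM,DMN,Wei}]\label{prop:finitegap}
Let $Q$ be a smooth, real, periodic function such that $-\Psi_{zz}+Q\Psi=\nu\Psi$ has finitely many gaps. Then $Q$ extends to a meromorphic function on $\C$, and so does every solution $\Psi$, for every $\nu$.
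\end{prop}

Differentiating $(A\rho')'=1-\rho$ is not even needed to produce one solution: the equation itself says that $\chi=1-\rho$ solves \eqref{hill} at $\nu=0$. This is the translation mode. Under \eqref{liouville} it becomes
\begin{equation}\label{psi0}
\Psi_0=\sigma(v)^{1/4}(v-1).
\end{equation}
The quadrature allows us to follow this function into the complex plane.

\begin{lem}\label{lem:branch}
The function $z\mapsto\Psi_0(z)$ has no meromorphic extension to $\C$.
\end{lem}

\begin{proof}
By \eqref{liouville}, $A\rho'=-\sqrt\sigma\,v_z$. Hence \eqref{quad} becomes $\sigma v_z^2=2(E-V)$, with $V$ given by \eqref{Vv}, and
\[
\sqrt\sigma\,(\sqrt\sigma\,v_z)_z=-V_v,\qquad v(0)=v_+,\quad v_z(0)=0 .
\]
Here $v_+>1$ is the maximum of $v$. Let $\tilde v(t)$ be the real solution of
\[
\sqrt\sigma\,(\sqrt\sigma\,\tilde v_t)_t=V_v,\qquad \tilde v(0)=v_+,\quad\tilde v_t(0)=0 .
\]
It is real analytic, and $\tilde v(t)=v(it)$ for small $t$ by uniqueness. It also satisfies $\sigma\tilde v_t^2=2(V-E)$.

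By (H), we have $V_v>0$ on $(1,\infty)$. Moreover, $V\sim j^2v^2/2$ and $\sigma\sim Kv^{-\gamma-1}$ as $v\to\infty$. Consequently $\tilde v$ increases to $+\infty$ at a finite time $t_*$, and
\begin{equation}\label{tstar}
t_*-t=\int_{\tilde v(t)}^\infty\frac{\sqrt{\sigma(v)}\,dv}{\sqrt{2(V-E)}}\sim\frac{2\sqrt K}{(\gamma+1)j}\,\tilde v(t)^{-(\gamma+1)/2}.
\end{equation}
Thus the density vanishes at the complex point $z=it_*$.

Suppose that $\Psi_0$ has a meromorphic extension. By the identity theorem,
\[
\Psi_0(it)=\sigma(\tilde v)^{1/4}(\tilde v-1)\qquad(0\le t<t_*).
\]
The Laurent expansion at $it_*$ gives
\begin{equation}\label{laurent}
\Psi_0(it)=(t_*-t)^\ell\big(C_0+O(t_*-t)\big),\qquad \ell\in\Z,\quad C_0\ne0 .
\end{equation}
On the other hand, $\Psi_0(it)\sim K^{1/4}\tilde v^{(3-\gamma)/4}$. Comparing with \eqref{tstar}, we find
\[
\ell=\frac{\gamma-3}{2(\gamma+1)}\in\Big[-\frac12,\frac12\Big).
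\]
This forces $\gamma=3$ and $\ell=0$. In that case (H) gives
\[
\Psi_0(it)=K^{1/4}\big(1-\tilde v^{-1}+o(\tilde v^{-1})\big),
\]
while \eqref{tstar} shows that $\tilde v^{-1}$ is asymptotic to a positive multiple of $(t_*-t)^{1/2}$. This contradicts \eqref{laurent}.
\end{proof}

We can now state our main result.

\begin{thm}\label{thm:electron}
Let $\eps=0$ and assume {\rm(H)}. Every nonconstant smooth periodic traveling wave of \eqref{EP} with $\rho>0$ is spectrally unstable. More precisely, \eqref{hill} has infinitely many gaps in $\nu>0$. For every $\omega\in\R$ with $\omega^2$ in one of them, the spectrum contains a point with $\re\lambda>0$ and $\im\lambda=\omega$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:all}, the wave belongs to the family of Section 2. By Proposition~\ref{prop:finitegap} and Lemma~\ref{lem:branch}, equation \eqref{schr} has infinitely many gaps. All but finitely many lie in $\nu>0$, and Lemma~\ref{lem:orient} applies to each of these.
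\end{proof}

\begin{rem}
Some hypothesis on $P$ is necessary. For the Chaplygin law $P=-1/\rho$, which violates (H), we have $\sigma=1$ and $Q=1-j^2<0$. No gap meets $[0,\infty)$, so by Lemma~\ref{lem:orient} none of the periodic waves is spectrally unstable.
\end{rem}

\subsection{Nonlinear Instability}

Now let $\eps\ge0$, and consider \eqref{EP} in the frame of the wave on the circle $\mathbb{T}_N=\R/NT\Z$. Write $W=(\rho,u)$, and let $W_0$ be the wave. The Poisson equation determines $\phi=\phi[\rho]$ as a smooth map from a neighborhood of the wave in $H^s$ to $H^{s+2}$, $s\ge1$. For $\eps>0$ this follows from the implicit function theorem. For $\eps=0$ the map is linear: we solve $-\phi''=\rho-\bar\rho$ with $\phi$ of mean zero, where the mean $\bar\rho$ equals one for all the solutions below. With $h'=P'/\rho$, the system reads
\[
W_t=\mathcal{F}(W):=-\partial_x\big(\rho u,\ \tfrac12u^2+h(\rho)+\phi[\rho]\big).
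\]
Let $\A=\mathcal{F}'(W_0)$. The following lemma is proved in the appendix.

\begin{lem}\label{lem:semigroup}
Suppose that $\A$ has an eigenvalue with positive real part on $L^2(\mathbb{T}_N)$. Then it has an eigenvalue $\lambda_0$ of largest real part $\Lambda>0$. For every integer $s\ge0$,
\[
\|e^{t\A}\|_{H^s\to H^s}\le C_se^{3\Lambda t/2}\qquad(t\ge0).
\]
\end{lem}

\begin{thm}\label{thm:nonlinear}
Let $W_0$ be a spectrally unstable wave of either model. There exist $N\in\mathbb{N}$ and $\theta_0>0$ with the following property. For all small $\delta>0$ there is a smooth solution $W^\delta$ of \eqref{EP} on $\mathbb{T}_N\times[0,t_\delta]$, with $t_\delta=O(|\log\delta|)$ and with the same mass as $W_0$, such that
\[
\|W^\delta(0)-W_0\|_{H^s}\le C_s\delta\ \text{ for all }s,\qquad
\inf_{y\in\R}\|W^\delta(t_\delta)-W_0(\cdot+y)\|_{L^2}\ge\theta_0 .
\]
In particular, every periodic wave of the electron model is nonlinearly orbitally unstable.
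\end{thm}

\begin{proof}
By Remark~\ref{rem:open}, $D(\cdot,e^{2\pi ik/N})$ has a zero in $\re\lambda>0$ for some integers $0<k<N$. This zero is an eigenvalue of $\A$ on $\mathbb{T}_N$, so Lemma~\ref{lem:semigroup} applies. Let $Y$ be an eigenfunction for $\lambda_0$, chosen real if $\lambda_0$ is real. It is smooth, and it has mean zero because $\lambda_0\neq0$.

Following \cite{Gre}, set
\[
W^{a}=W_0+\sum_{k=1}^{L}\delta^kW_k,\qquad W_1=\re(e^{\lambda_0t}Y).
\]
For $k\ge2$, let $W_k$ solve $\partial_tW_k-\A W_k=F_k$ with $W_k(0)=0$. Here $F_k$ collects the terms of order $\delta^k$ in the Taylor expansion of $\mathcal{F}(W^a)$ that involve only $W_1,\dots,W_{k-1}$. Since $k\Lambda>3\Lambda/2$, Duhamel's formula and induction give $\|W_k\|_{H^s}\le C_{k,s}e^{k\Lambda t}$ for all $s$. While $\delta e^{\Lambda t}$ is small, the residual $W^a_t-\mathcal{F}(W^a)$ is therefore bounded in $H^2$ by $C_L(\delta e^{\Lambda t})^{L+1}$.

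Let $W^\delta$ be the solution with initial value $W^a(0)$, and let $\tilde W=W^\delta-W^a$. The system is symmetrized by $\diag(c^2/\rho,\rho)$, and the term $\partial_x\phi[\rho]$ is locally Lipschitz in $H^2$. The standard energy estimate \cite{Maj} gives, in a norm equivalent to that of $H^2$,
\[
\frac{d}{dt}\|\tilde W\|\le C_*\|\tilde W\|+C_L(\delta e^{\Lambda t})^{L+1}.
\]
This holds as long as $\|W^a-W_0\|_{H^3}$ and $\|\tilde W\|_{H^2}$ stay below a fixed small constant, and $C_*$ does not depend on $L$. Choose $L\geq1$ with $(L+1)\Lambda>C_*$. Let $\theta>0$ be small, independently of $\delta$, and define $t_\delta$ by $\delta e^{\Lambda t_\delta}=\theta$. By Gronwall's inequality and the continuation principle, $W^\delta$ is smooth up to time $t_\delta$, and
\[
W^\delta(t_\delta)-W_0=\theta\re\big(e^{it_\delta\im\lambda_0}Y\big)+O(\theta^2)\quad\text{in }L^2 .
\]

The vectors $\re(e^{it\im\lambda_0}Y)$ are bounded away from zero and lie in a finite-dimensional subspace on which $\A$ is invertible. That subspace does not contain $W_0'\in\ker\A$, which is the tangent at $W_0$ to the closed curve of translates of $W_0$. For small $\theta$, the distance from $W^\delta(t_\delta)$ to this curve is thus at least a fixed positive multiple of $\theta$.
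\end{proof}

\section{Modulational Stability Analysis}

We return to $\eps=0$ and examine the spectrum near the origin. As in \cite{Joh}, the leading term of the Evans function is found by differentiating the profile with respect to its parameters.

\begin{lem}\label{lem:origin}
We have $\Delta(0)=2$ and $\displaystyle\Delta'(0)=T_E\int_0^TB(1-\rho)^2dx$, where $T_E=\partial T/\partial E$.
\end{lem}

\begin{proof}
The potential satisfies $\phi''=1-\rho$ and $d\rho/d\phi=1/A$. Hence both $\phi'$ and $\phi_E$ solve $Ay''+y=0$. Their derivatives $\chi_1=\phi''=1-\rho$ and $\chi_2=\phi_E'$ then solve \eqref{hill} at $\nu=0$. Differentiating \eqref{quad} with respect to $E$ gives
\[
A(\chi_1\chi_2'-\chi_2\chi_1')=\phi'\phi_E'-\phi''\phi_E=1 .
\]
Differentiating $\phi(x+T)=\phi(x)$ gives $\chi_2(x+T)=\chi_2(x)-T_E\chi_1(x)$. By variation of parameters, the monodromy matrix in this basis is
\[
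\begin{pmatrix}1&-T_E\\0&1\end{pmatrix}
\left(I+\nu\int_0^TB\begin{pmatrix}\chi_1\chi_2&\chi_2^2\\-\chi_1^2&-\chi_1\chi_2\end{pmatrix}dx+O(\nu^2)\right).
\]
Taking the trace proves the lemma.
\end{proof}

The next lemma fixes the signs of both indices. Its first part uses a standard device for period functions; compare \cite{Chi}.

\begin{lem}\label{lem:signs}
If $\sigma$ is convex, then $T_E<0$ and $0<-\Delta'(0)<\tau^2$.
\end{lem}

\begin{proof}
Put $\eta=v-1$ and $a(\eta)=j^2-\sigma(1+\eta)$. On the orbit, $a$ is positive, strictly increasing and concave. By \eqref{Vv},
\[
\bar a(\eta):=\frac{2V}{\eta^2}=\int_0^12t\,a(t\eta)\,dt,\qquad
\frac{a-\bar a}{\eta}=\int_0^1t^2a'(t\eta)\,dt .
\]
Introduce the variable $s$ by $ds=\rho\,dx/a$, and let $\Theta$ be the period in $s$. Then $\eta_s^2=2(E-V)$ and $\eta_{ss}=-\eta a$. Since $\rho$ has mean one,
\[
T=\oint a\,ds,\qquad \tau=j\Theta,\qquad\int_0^TB(1-\rho)^2dx=\oint\sigma\eta^2ds .
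\]

Let $y=\eta\sqrt{\bar a}$, so that $y^2=2V$, and regard $F=\sqrt{\bar a}=y/\eta$ as a function of $y$. With $y=\sqrt{2E}\sin\varphi$, we have $a\,ds=F\,d\varphi$, and so $T=\int_0^{2\pi}F\,d\varphi$. Moreover,
\[
F'(y)=\frac{a-\bar a}{\eta a}=\frac1a\int_0^1t^2a'(t\eta)\,dt ,
\]
which is strictly decreasing in $y$. It follows that
\begin{equation}\label{TE}
2E\,T_E=\int_0^{2\pi}yF'(y)\,d\varphi=\oint(a-\bar a)\,ds<0 .
\end{equation}
Lemma~\ref{lem:origin} now gives $\Delta'(0)<0$.

Because $\sigma<j^2$, the upper bound will follow from $|T_E|\oint\eta^2ds\le\Theta^2$. Let $\langle\cdot\rangle$ denote the average in $s$. Then
\[
2E=\langle\eta_s^2+2V\rangle=\langle\eta^2(a+\bar a)\rangle .
\]
By \eqref{TE}, we must therefore show that $\langle\eta^2(a+\bar a)\rangle+\langle a-\bar a\rangle\langle\eta^2\rangle\ge0$. Twice this quantity is the average, over pairs of points $\eta_1,\eta_2$ of the orbit, of
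\[
(a_1+a_2)(\eta_1^2+\eta_2^2)+(\bar a_1-\bar a_2)(\eta_1^2-\eta_2^2),
\]
where $a_i=a(\eta_i)$ and $\bar a_i=\bar a(\eta_i)$. It suffices to check that $0\le\bar a_2-\bar a_1\le a_2$ when $\eta_1<\eta_2$. The first inequality holds because $a$ increases. If $\eta_2\ge0$, the second follows from $\bar a_2\le a_2$. If $\eta_2<0$, concavity gives $a(t\eta_2)-a(t\eta_1)\le a_2-a_1$ for $0\le t\le1$, and it follows again.
\end{proof}

\begin{thm}\label{thm:mod}
Let $\eps=0$, assume {\rm(H)}, and suppose that $\sigma$ is convex, as it is for power laws. Put $k_1=\sqrt{-\Delta'(0)}\in(0,\tau)$. For every periodic wave, the spectrum near the origin is a segment of the imaginary axis, covered twice by the branches
\[
\lambda_\pm(\kappa)=-\frac{i\kappa}{\tau\pm k_1}+O(\kappa^3).
\]
Moreover, $D(\cdot,1)$ has an even number of positive zeros, counted with multiplicity.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:origin} and \ref{lem:signs}, near $\lambda=0$ we may write $\Delta(-\lambda^2)=2\cosh k(\lambda)$. The function $k$ is odd, analytic and real on the real axis, with $k'(0)=k_1$. By \eqref{evans}, the spectrum near the origin is given by $\lambda\tau\pm k(\lambda)=-i\kappa$. Each of the maps $\lambda\mapsto\lambda\tau\pm k(\lambda)$ is locally invertible and preserves the imaginary axis. This proves the first claim.

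For the second, $D(\lambda,1)=(\tau^2-k_1^2)\lambda^2+O(\lambda^3)$ is positive for small $\lambda>0$. By \eqref{evans} and \eqref{growth}, $D(\lambda,1)\to1$ as $\lambda\to+\infty$.
\end{proof}

\section{Analysis of the Ion Waves by Continuation from $\eps=0$}

For $\eps>0$, there is no reduction to Hill's equation. However, the high gaps still make sense, and they depend analytically on the wave. By Lemma~\ref{lem:high}, the two acoustic multipliers nearly coincide at
\[
\lambda_n=\frac{i\pi n}{S},\qquad\text{where both are close to}\qquad \zeta_n=e^{-2\pi in\varrho},\quad\varrho:=\frac{\tau_+}{2S}.
\]
They must first be separated from the other two multipliers. Fix an open set $\mathcal{U}$ with compact closure in $\PP$ and a number $d\in(0,1)$, and let
\[
\mathcal{U}_n=\{p\in\mathcal{U}:\ |\zeta_n-e^{\vartheta}|>d,\ |\zeta_n-e^{-\vartheta}|>d\}.
\]

Choose $r_0\in(0,1)$ so small that, on $\mathcal{U}$, we have $r_0S<1$ and the diagonal entries of $\mathbf{D}(\lambda)$ lie within $d/4$ of $\zeta_n$ whenever $|\lambda-\lambda_n|\le r_0$. Let $p\in\mathcal{U}_n$, let $\lambda$ lie in this disc, and let $n$ be large. By Lemma~\ref{lem:high}, the Riesz projection of $\M(\lambda)$ associated with the circle $|\zeta-\zeta_n|=d/2$ equals $\diag(I,0)+O(1/n)$. Its range is thus a graph $(f,g)=O(1/n)(q_+,q_-)$. In the coordinates $q_\pm$, the restriction of $\M$ to this range is a matrix $\M_a=\mathbf{D}+O(1/n)$. Consequently
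\begin{equation}\label{Gn}
G_n(\lambda,p):=\frac{(\tr\M_a)^2}{\det\M_a}-4=4\sinh^2(\lambda S)+O(1/n).
\end{equation}
This function is holomorphic in $\lambda$ and real analytic in $p$. By Cauchy's estimates and Rouch\'e's theorem, $\partial_\lambda G_n$ has exactly one zero $\lambda_n^*$ in $|\lambda-\lambda_n|<r_0/2$, and it is simple. Hence
\[
\Gamma_n(p):=G_n(\lambda_n^*(p),p)
\]
is analytic on $\mathcal{U}_n$.

When $b=0$, we have $\M_a=\M_0$ and $G_n=\Delta(-\lambda^2)^2-4$. In this case \eqref{Gn} needs no separation condition. So the same construction defines an analytic function $\Gamma_n^0$ on all of $\mathcal{U}\cap\{b=0\}$, which agrees with $\Gamma_n$ where both are defined. It is the maximum of $\Delta(\omega^2)^2-4$ over $|\omega-\pi n/S|\le r_0/2$. By Lemma~\ref{lem:high}, every sufficiently high gap lies in one of these windows. Theorem~\ref{thm:electron} therefore shows that
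\begin{equation}\label{seed}
\text{at each point of }\mathcal{U}\cap\{b=0\},\quad\Gamma_n^0>0\ \text{ for infinitely many }n .
\end{equation}

For $b>0$, the nonvanishing of $\Gamma_n$ is enough to give instability, because the two sound waves have opposite signatures.

\begin{lem}\label{lem:krein}
Let $b_0>0$. For all large $n$, the following holds at every $p\in\mathcal{U}_n$ with $b\ge b_0$. If $\Gamma_n(p)\ne0$, then the spectrum contains a point with $\re\lambda>0$ and $|\lambda-\lambda_n|\le r_0$.
\end{lem}

\begin{proof}
For $\lambda=i\omega$, system \eqref{sys} gives
\[
\big(|q_+|^2-|q_-|^2\big)'=4\omega\im(f\bar m),\qquad\big(\im(f\bar g)\big)'=-b\im(f\bar m).
\]
Hence $\M(i\omega)$ preserves the Hermitian form
\[
|q_+|^2-|q_-|^2+\frac{4\omega}{b}\im(f\bar g).
\]
On the range of the Riesz projection, the last term is $O(1/n)|q|^2$. After a change of basis $I+O(1/n)$, depending continuously on $\omega$, the matrix $\M_a$ therefore belongs to $U(1,1)$. That is, it has the form
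\[
e^{i\varphi}\begin{pmatrix}\alpha&\alpha_1\\\bar\alpha_1&\bar\alpha\end{pmatrix},\qquad|\alpha|^2-|\alpha_1|^2=1 .
\]
In particular, $G_n(i\omega,p)=4(\re\alpha)^2-4$ is real.

The quotient of the diagonal entries is $\alpha/\bar\alpha=e^{2i\omega S}+O(1/n)$. It has modulus one, so it equals $1$ at some $\omega=\pi n/S+O(1/n)$. At this point $G_n=4|\alpha_1|^2\ge0$. By \eqref{Gn}, $G_n<0$ at the ends of the segment $|\omega-\pi n/S|\le r_0/2$. Its maximum over the segment is thus attained at an interior critical point, which must be $\lambda_n^*$. We conclude that $\lambda_n^*\in i\R$ and $\Gamma_n\ge0$.

If $\Gamma_n>0$, then $|\re\alpha|>1$ at $\lambda_n^*$, so $\M_a(\lambda_n^*)$ has spectral radius greater than one. At $\lambda_n^*+r_0/2$, the spectral radius is $e^{-r_0\tau_+/2}+O(1/n)<1$. It equals one somewhere in between, and that point belongs to the spectrum.
\end{proof}

\begin{thm}\label{thm:ion}
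Assume {\rm(H)}. For almost every $p\in\PP^+$, the periodic ion wave has spectrum in $\re\lambda>0$ with arbitrarily large imaginary part. The spectrally unstable waves form an open, dense subset of $\PP^+$ of full measure, and all of them are nonlinearly orbitally unstable. For every fixed $\eps>0$ outside a countable set, the same statements hold in the two-parameter family indexed by $(j,E)$.
\end{thm}

\begin{proof}
As $E\to0$, we have $\varrho\to(j-c(1))/(2c(1))$. So $\varrho$ is not constant on $\PP\cap\{b=0\}$, and there is a point $p_0$ of this set at which $(\varrho_j,\varrho_E)\ne0$. Near $p_0$ we use analytic coordinates $(b,\varrho,t)$, where $t$ is $j$ or $E$. Let $\mathcal{B}$ be a small open coordinate box centered at $p_0$, with $|b|<2b_1$.

Let $\mathcal{O}$ be any connected open set that has compact closure in $\PP^+$ and contains $\mathcal{B}\cap\{b>b_1\}$. Countably many such sets cover $\PP^+$. Take $\mathcal{U}=\mathcal{O}\cup\mathcal{B}$, and choose $d<\inf_{\mathcal{O}}(1-e^{-\vartheta})$. Since $|\zeta_n|=1$, we then have $\mathcal{O}\subset\mathcal{U}_n$ for every $n$.

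For large $n$, the box $\mathcal{B}$ contains a slab $\mathcal{B}_n=\mathcal{B}\cap\{\varrho\in I_n\}$, with $I_n$ an open interval, on which $\re\zeta_n<0$. There $\zeta_n$ is at distance at least one from the positive real axis, so $\mathcal{B}_n\subset\mathcal{U}_n$. The slab meets both $\{b=0\}$ and $\mathcal{O}$. In particular, $\mathcal{O}\cup\mathcal{B}_n$ is a connected open set on which $\Gamma_n$ is analytic.

By \eqref{seed}, there is an infinite set $\mathcal{N}$ of large integers $n$ with $\Gamma_n^0(p_0)>0$. For $n\in\mathcal{N}$, the function $\Gamma_n^0$ is analytic and not identically zero on the connected set $\mathcal{B}\cap\{b=0\}$. It therefore does not vanish identically on the relatively open subset $\mathcal{B}_n\cap\{b=0\}$. Hence $\Gamma_n$ does not vanish identically on $\mathcal{O}\cup\mathcal{B}_n$, and its zero set in $\mathcal{O}$ has measure zero. Off the union of these null sets, Lemma~\ref{lem:krein} gives unstable spectrum near $\lambda_n$ for every large $n\in\mathcal{N}$. Openness follows from Remark~\ref{rem:open}, and nonlinear instability from Theorem~\ref{thm:nonlinear}.

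For the last claim, cover $\mathcal{O}$ by countably many products $I\times\mathcal{R}\subset\mathcal{O}$, where $I$ is an open interval in $b$ and $\mathcal{R}$ is an open rectangle in $(j,E)$. For $n\in\mathcal{N}$, the set of $b\in I$ such that $\Gamma_n(b,\cdot)\equiv0$ on $\mathcal{R}$ is discrete, because $\Gamma_n\not\equiv0$. We discard these countably many values of $b$, over all $n$, all products and all $\mathcal{O}$ in the cover. For any remaining value, the zeros of each $\Gamma_n(b,\cdot)$ form a null set, and we conclude as before.
\end{proof}

\section{Concluding Remarks}

Under (H), the electron Euler--Poisson system has no spectrally stable periodic wave other than the constant states. For power laws, the instability is invisible to both low-frequency indices. Its source is the branch point of the translation mode at the complex vacuum point. The ion model inherits the instability through the limit of hot electrons.

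Three questions remain. First, we expect the exceptional set in Theorem~\ref{thm:ion} to be empty, but we have not proved this. Second, our argument shows that gaps are open without estimating their size, so it gives no lower bound on the growth rates. Third, Theorem~\ref{thm:nonlinear} concerns perturbations whose period is some multiple of $T$. It does not decide which waves are unstable to perturbations of period exactly $T$.

\section{Appendix}

We prove Lemma~\ref{lem:semigroup}. In the variables $q=(q_+,q_-)$, the operator $\A$ is
\[
\A=-\Sigma^{-1}(\partial_x+\beta\mathbf{J}+\mathcal{K}),\qquad\Sigma=\diag(s_+,s_-).
\]
Here $\mathbf{J}$ exchanges the two components, and $\mathcal{K}q=Z^{1/2}(\psi',-\psi')$ maps $H^s$ to $H^{s+1}$. In particular, $\mathcal{K}$ is compact on $L^2(\mathbb{T}_N)$. Thus $\A$ is a bounded perturbation of a transport operator. It generates a $C_0$ semigroup, it has compact resolvent, and the domain of $\A^s$ is $H^s$.

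Fix $\alpha>0$, and let $\re\lambda\ge\alpha$. The operators $R_\pm=(\lambda s_\pm+\partial_x)^{-1}$ are uniformly bounded, by an energy estimate. Put $\mathbf{R}=\diag(R_+,R_-)$. For $F\in H^1$,
\[
\mathbf{R}F=\lambda^{-1}\big(\Sigma^{-1}F-\mathbf{R}\,\partial_x(\Sigma^{-1}F)\big).
\]
So $\mathbf{R}\to0$ strongly as $|\lambda|\to\infty$, and hence $\|\mathbf{R}\mathcal{K}\|\to0$. Next, let $\xi=\beta/(s_+-s_-)$. The identity
\[
(\lambda s_++\partial_x)\xi-\xi(\lambda s_-+\partial_x)=\lambda\beta+\xi'
\]
gives
\[
R_+\beta R_-=\lambda^{-1}\big(\xi R_--R_+\xi-R_+\xi'R_-\big)=O(|\lambda|^{-1}).
\]
The same bound holds for $R_-\beta R_+$. Hence $\|(\mathbf{R}\beta\mathbf{J})^2\|\to0$, and $I+\mathbf{R}\beta\mathbf{J}$ has a uniformly bounded inverse for large $|\lambda|$. Therefore
\[
(\lambda-\A)^{-1}=(I+\mathbf{R}\beta\mathbf{J}+\mathbf{R}\mathcal{K})^{-1}\mathbf{R}\,\Sigma
\]
exists and is uniformly bounded for $\re\lambda\ge\alpha$ and $|\lambda|$ large.

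It follows that only finitely many eigenvalues lie in $\re\lambda\ge\alpha$. So $\Lambda$ is attained, and the resolvent is bounded on $\re\lambda\ge3\Lambda/2$. The Gearhart--Pr\"uss theorem \cite{Pru} states that a $C_0$ semigroup on a Hilbert space is $O(e^{\alpha t})$ if the resolvent of its generator is bounded on $\re\lambda\ge\alpha$. This gives the estimate for $s=0$. The general case follows because $e^{t\A}$ commutes with $\A^s$. \qed

\end{document}
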